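\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[ruled]{algorithm}
\usepackage[noend]{algpseudocode}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\inl}{\mathop{\textrm{in-level}}\nolimits}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\last}{last}
\DeclareMathOperator{\topgap}{top}

\title{On minimising automata with errors\\ as fast as without them}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{On minimising automata with errors as fast as without them}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Given a DFA~$M$ with $n$~states and $\abs M$~transitions, $k$-minimisation asks for a smallest DFA that agrees with~$M$ on all words of length at least~$k$. The algorithm of Gawrychowski, Je\.z and Maletti takes time $\O(\abs M\log^2 n)$ with balanced trees, and reaches $\O(\abs M\log n)$ only with randomisation or super-linear space. It is shown that, on the word RAM, deterministic time $\O(\abs M\log n)$ and linear space suffice for all partial DFAs over all alphabets. This matches Hopcroft's bound for ordinary minimisation, which is the case $k=0$. The underlying data structure also computes congruence closures of size~$N$ in deterministic time $\O(N\log N)$ and linear space. Secondly, the run-time for finite languages is reduced from $\O(\abs M\log n)$ to $\O(\abs M\log\log n)$. Finally, a DFA that is already minimal is $k$-minimised in expected time $\O(\abs M+n\log^4 n)$, which is optimal whenever $\abs M\ge n\log^4 n$.
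\end{abstract}

\section{Introduction}

Deterministic finite automata~(DFAs) are a standard representation of dictionaries, patterns and finite-state behaviour, and in many of these uses their size is the main concern. We write a DFA as $M=\langle Q,\Sigma,\delta,q_0,F\rangle$, with states~$Q$, alphabet~$\Sigma$, a partial transition function $\delta\colon Q\times\Sigma\to Q$, starting state~$q_0$ and accepting states~$F$. Its language is~$L(M)$, the number of its states is~$n$, and the number of its defined transitions is~$\abs M$.

The \emph{minimisation problem} asks for the smallest DFA with the language~$L(M)$. The best known run-time is $\O(\abs M\log n)$, obtained by \textsc{Hopcroft}~\cite{Hop} for total DFAs and extended to partial DFAs in~\cite{VL}. These algorithms are deterministic and use linear space. For finite languages linear time suffices~\cite{Rev}.

A DFA can be compressed further if some errors are accepted. In \emph{hyper-minimisation}~\cite{BGS} the language may change on finitely many words, and fast algorithms for it were given in~\cite{GJ,HM}. In \emph{$k$-minimisation} it may change only on words shorter than~$k$. The best algorithm for this problem is due to \textsc{Gawrychowski}, \textsc{Je\.z} and \textsc{Maletti}~\cite{GJM}. It builds a \emph{distance forest}, from which the answer for every~$k$ can be read off, with $\O(\abs M\log n)$ dictionary operations. These take time $\O(\abs M\log^2 n)$ with balanced trees. The time drops to $\O(\abs M\log n)$ with randomised hashing or with $\Theta(\abs M\,n)$ space. The best deterministic bound in linear space is
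\[ \O\Bigl(\abs M\log n\cdot\frac{(\log\log n)^2}{\log\log\log n}\Bigr) \]
on the word RAM, and it uses exponential search trees~\cite{AT}. Only for finite languages does~\cite{GJM} obtain $\O(\abs M\log n)$ without such concessions. A better general-purpose dictionary is not expected to close the gap, because a recent preprint~\cite{LB} rules out constant amortised time for deterministic dictionaries in linear space.

In this paper we close the gap by other means. Every DFA can be $k$-minimised and hyper-minimised deterministically in time $\O(\abs M\log n)$ and space $\O(\abs M)$ (Theorem~\ref{thm:main}). Any faster algorithm would also improve on \textsc{Hopcroft}'s. Our main tool detects parallel edges in a bipartite graph whose vertices are being merged. The usual solution to that problem also needs either hashing or a second logarithm, see~\cite{Holm}, and so does the congruence closure algorithm of \textsc{Downey}, \textsc{Sethi} and \textsc{Tarjan}~\cite{DST} with the standard linear-space dictionaries. We obtain deterministic time $\O(N\log N)$ and linear space for both problems, where $N$ is the input size.

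We then go below \textsc{Hopcroft}'s bound in two cases in which ordinary minimisation is not an obstacle. For finite languages we achieve deterministic time $\O(\abs M\log\log n)$ (Theorem~\ref{thm:finite}). For an input that is already minimal, which is the original setting of~\cite{BGS}, we achieve expected time $\O(\abs M+n\log^4 n)$ (Theorem~\ref{thm:large}). To our knowledge, nothing better than $\O(\abs M\log n)$ was known in either case, even with randomisation and unrestricted space.

Two questions stay open. We do not know whether all minimal DFAs, in particular binary ones, can be $k$-minimised in linear time. Nor do we know whether our bounds can be attained on a pointer machine.

\section{Preliminaries}
\label{sec:prel}

We write $m=\abs M$, and logarithms are binary. States and letters are consecutive integers, every state is reachable, and every letter is used. We disregard the trivial cases $L(M)=\emptyset$ and $n<4$. The \emph{right-language}~$L(q)$ is the set of words accepted from~$q$. In a \emph{minimal} DFA the right-languages are non-empty and pairwise different. We add a state~$\bot$ with $L(\bot)=\emptyset$, which is the target of all undefined transitions, and let $Q_\bot=Q\cup\{\bot\}$. The supremum of the lengths of the words leading to~$q$ is $\inl(q)$, and $\inl(\bot)=\infty$.

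Two DFAs are \emph{$k$-similar} if they agree on all words of length at least~$k$. We call a DFA \emph{$k$-minimal} if no $k$-similar DFA has fewer states or fewer transitions. \emph{Hyper-minimal} DFAs are defined in the same way for agreement on all but finitely many words.

Following~\cite{GJM}, the \emph{distance} $d(p,q)$ is the least~$\ell$ such that $L(p)$ and~$L(q)$ agree on all words of length at least~$\ell$, or~$\infty$ if there is none. It is an ultrametric. The \emph{height} of~$q$ is $h(q)=d(q,\bot)$. Thus $d(p,q)\le\max(h(p),h(q))$, with equality if $h(p)\ne h(q)$. Heights and in-levels are computed in time~$\O(m)$ by topological sorting.

Let $D_\ell$ be the equivalence $d(p,q)\le\ell$ on~$Q_\bot$, with classes~$[q]_\ell$. The \emph{row} $\row_\ell(q)$ lists the pairs $(a,[\delta(q,a)]_\ell)$ with $h(\delta(q,a))>\ell$ in the order of the letters. Splitting off the first letter of a word shows that
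\begin{equation}
\label{eq:rows}
p\mathrel{D_{\ell+1}}q\iff\row_\ell(p)=\row_\ell(q)\enspace.
\end{equation}
For minimal~$M$ the relation~$D_0$ is equality. By~\eqref{eq:rows} the chain $D_0\subseteq D_1\subseteq\dotsb$ is constant from its first repetition on, so finite distances are at most~$n$.

A \emph{distance forest} has the leaves~$Q_\bot$ and $\O(n)$ nodes, which carry levels that do not decrease towards the roots. The distance of two leaves is the level of their lowest common ancestor, or~$\infty$ if they lie in different trees. We say that \emph{phase~$\ell$} finds the unions of classes that turn $D_\ell$ into~$D_{\ell+1}$. Creating a node of level $\ell+1$ for each of these unions yields a distance forest.

We work on the word RAM with multiplication and words of $\Theta(\log m)$ bits. As usual, a fixed number of constants depending only on the word length is available. Let $N=\O(m)$ and $\lambda=\lceil\log\log N\rceil$. We use the following deterministic tools.
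\begin{enumerate}
\item[(A)] A dictionary with keys below~$N^2$ can be maintained in linear space and time $\O(\lambda^2)$ per operation~\cite{AT}.
\item[(B)] A set of $s$~keys can be maintained in linear space with insertion, deletion, predecessor, successor, rank and select in time $\O(1+(\log s)/\lambda)$~\cite{PT}.
\item[(C)] For $t$~keys below~$N$, a static structure of size $\O(t\log N)$ that answers predecessor queries in time~$\O(\lambda)$ can be built in time $\O(t\log^2N)$. This is the x-fast trie~\cite{Wil}, with its prefixes stored in the static dictionary of~\cite{HMP}. For $s$~keys the latter has size~$\O(s)$, constant look-up time and construction time $\O(s\log s)$.
\item[(D)] For $2\le s\le N$, any $s$~keys below~$N^2$ can be sorted in time $\O(s(1+\log\frac{\log N}{\log s}))$, given $\O(N)$ words of reusable work space~\cite{KR}.
\item[(E)] After linear preprocessing, the maximum of any range of an array can be found in constant time~\cite{BF}.
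\end{enumerate}

\section{Efficient $k$-minimisation}
\label{sec:general}

\subsection{From distance forests to $k$-minimal DFAs}

The first theorem is essentially from~\cite[Sect.~3]{GJM}. We prove it in the appendix, with one additional step that minimises the transitions along with the states.

\begin{theorem}
\label{thm:forest}
Given a minimal DFA~$M$ and its distance forest, time $\O(\abs M)$ suffices to compute a $k$-minimal DFA that is $k$-similar to~$M$ for any given~$k$, as well as the sizes of these DFAs for all~$k$. For $k=2n$ the result is hyper-minimal.
\end{theorem}

It remains to build distance forests. By~\eqref{eq:rows}, we must notice when two rows become equal as classes are united. We first solve this problem for rows of length two, which we view as edges of a graph.

\subsection{Merging vertices}
\label{sec:merging}

Consider a bipartite multigraph with $N$~vertices and edges in total. A \emph{merge} identifies two different vertices on the same side. Whenever two edges are parallel, initially or after a merge, the pair must be reported and one of its edges deleted. The merges arrive online.

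The \emph{weight}~$\omega(v)$ is initially one plus the degree of~$v$, and a merge adds the weights. Thus $\deg v\le\omega(v)\le N$, and the total weight is at most~$2N$. We merge the lighter vertex~$u$ into the heavier vertex~$v$, which keeps its name. For every edge~$uz$ we need to find the edge~$vz$, if it exists. Let $R=\omega(v)/\omega(u)$. As in the merging of sorted lists~\cite{BT}, we can afford time $\O(\omega(u)(1+\log R))$. The difficulty is that the keys in the adjacency list of~$v$ keep changing, owing to merges on the other side.

We classify the merges by what they can afford. Let $W_0=2^{\lambda}$ and $W_1=2^{\lambda^2}$.

\begin{definition}
A merge has \emph{type}~$2$ if $R\ge W_1$ or $\omega(u)<\log^2N$. Otherwise it has type~$1$ if $R\ge W_0$, and type~$0$ if $R<W_0$. The type of an edge is the type of the last merge that changed one of its endpoints, and initially~$2$.
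\end{definition}

A merge of type~$j$ will spend about~$\lambda^j$ per edge of~$u$. For each \emph{tier} $j\in\{0,1\}$, every vertex~$v$ has a \emph{table}~$T_j(v)$ and a \emph{buffer}~$B_j(v)$. The buffer is an unsorted doubly linked list. An \emph{entry} of the edge~$vz$ at~$v$ has the key~$z$ and is cross-linked with the edge. There is also one global dictionary~$H$, implemented by~(A). We keep the following invariants.
\begin{enumerate}
\item[(I1)] An edge of type~$c$ has one entry at each endpoint for each tier $j\le c$. It lies in the table or in the buffer of that tier. There are no other entries.
\item[(I2)] If $c\le1$, then at least one of its two entries of tier~$c$ lies in a table.
\item[(I3)] The dictionary~$H$ contains exactly the edges of type~$2$.
\end{enumerate}
So an edge that was moved by an expensive merge announces itself to all cheaper merges at both endpoints. An edge that was moved by a cheap merge cannot pay for the higher tiers, but the more expensive merges can afford to look for it at both endpoints. The tables need not be general dictionaries, since they are only extended at the heavier vertex of a merge of bounded ratio.

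\begin{lemma}
\label{lem:tables}
Let $j\in\{0,1\}$, and suppose that keys are added to~$T_j(v)$ only when $\omega(v)\ge\log^2N$. After an initialisation in time~$\O(N)$, the tables of tier~$j$ can be maintained in total space~$\O(N)$ with the following amortised costs:
\begin{enumerate}
\item[(i)] $\O(\lambda^j\abs X+\omega(v)/W_j+\log^2N)$ for adding an unsorted list~$X$ to~$T_j(v)$,
\item[(ii)] $\O(\lambda^j)$ for deleting an entry, given a pointer to it,
\item[(iii)] $\O(\lambda)$ for searching for one key, and
\item[(iv)] $\O(\abs X+\omega(v)/W_0+1)$ for searching~$T_0(v)$ for a sorted list~$X$ of keys.
\end{enumerate}
\end{lemma}

\begin{algorithm}
\caption{\textsc{Merge}$(u,v)$ with $\omega(u)\le\omega(v)$}
\label{alg:merge}
\begin{algorithmic}[1]
\State $j\gets$ the type of the merge; \ $\omega(v)\gets\omega(u)+\omega(v)$
\State remove the edges of~$u$ from all tables and buffers and from~$H$
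\If{$j\le1$} move the contents of~$B_j(v)$ to~$T_j(v)$ \label{ln:empty}
\EndIf
\If{$j=0$} sort the neighbours of~$u$ and search~$T_0(v)$ for this list
\Else
  \For{every edge $uz$}
    \State search for~$vz$ in~$T_1(v)$ if $j=1$, and in~$H$ if $j=2$
    \State search for~$vz$ in $T_c(v)$ and~$T_c(z)$ for all $c<j$ \label{ln:lower}
  \EndFor
\EndIf
\State for every edge~$vz$ found, report $(uz,vz)$ and delete~$uz$
\State turn every remaining edge~$uz$ into an edge~$vz$ of type~$j$
\If{$j\le1$} add their tier-$j$ entries at~$v$ to~$T_j(v)$ as one list \label{ln:own}
\Else{} insert them into~$H$
\EndIf
\State put their other entries required by~(I1) into the buffers
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:merge}
Algorithm~\ref{alg:merge} processes any sequence of merges deterministically in total time $\O(N\log N)$ and space~$\O(N)$.
\end{theorem}

Now consider $N$~nodes, some of which have a definition $x=f(y,z)$ in terms of other nodes. The \emph{congruence closure} of a set of equations between nodes is the least equivalence~$\approx$ that contains the equations and relates $f(y,z)$ to $f(y',z')$ whenever $y\approx y'$ and $z\approx z'$. Other arities reduce to this case with a linear increase in size~\cite{DST}.

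\begin{corollary}
\label{cor:closure}
The congruence closure can be maintained under online equations, with every union of classes reported, in deterministic time $\O(N\log N)$ plus $\O(1)$ per equation and in space~$\O(N)$.
\end{corollary}

\subsection{Distance forests for partial transition functions}
\label{sec:partial}

In a partial DFA the rows also lose entries, namely when a target joins the class of~$\bot$. This is expressed by one more equation. We take a node for every letter and for every state in~$Q_\bot$. For $q\in Q_\bot$ with the defined transitions $(a_1,p_1),\dotsc,(a_e,p_e)$, listed in the order of the letters, we add a node~$c^q_0$ and the nodes
\[ b^q_i=f(c^q_{i-1},a_i)\qquad\text{and}\qquad c^q_i=f(b^q_i,p_i)\qquad\text{for }1\le i\le e\enspace. \]
Let $\last(q)=c^q_e$. The \emph{equations of phase~$\ell$} are $c^q_0=c^\bot_0$ for all~$q$, a set of pairs of states that generates~$D_\ell$, and $c^q_i=c^q_{i-1}$ whenever $h(p_i)\le\ell$.

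\begin{lemma}
\label{lem:rows}
In the congruence closure of the equations of phase~$\ell$, we have $\last(p)\approx\last(q)$ if and only if $\row_\ell(p)=\row_\ell(q)$.
\end{lemma}

This gives time $\O(m\log m)$, which is enough unless $m$ is super-polynomial in~$n$. For that case, and for Section~\ref{sec:finite}, we order the transitions differently. Let $\sigma(q)=\sigma_1(q)\sigma_2(q)\dotsm$ be the string of the defined transitions $(a,\delta(q,a))$, sorted by decreasing height of the target and then by letter. Beyond its end we set $\sigma_i(q)=(\#,\bot)$ for a new letter~$\#$. The distance of two characters is
\[ d\bigl((a,x),(b,y)\bigr)=\begin{cases}d(x,y)&\text{if }a=b,\\ \max(h(x),h(y))&\text{otherwise.}\end{cases} \]
It is at most~$\ell$ exactly if both characters are omitted from the rows of phase~$\ell$, or both contribute the same pair. The characters that contribute to $\row_\ell(q)$ form a prefix of~$\sigma(q)$. Equal rows order these prefixes alike, because $d(x,y)\le\ell<h(x)$ implies $h(x)=h(y)$. Hence
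\begin{equation}
\label{eq:strings}
\row_\ell(p)=\row_\ell(q)\iff d(\sigma_i(p),\sigma_i(q))\le\ell\text{ for all }i\enspace.
\end{equation}
Comparing these strings lazily yields the following bound.

\begin{lemma}
\label{lem:dense}
A distance forest for a minimal DFA can be built deterministically in time $\O(m+n^4)$ and space $\O(m+n^2)$.
\end{lemma}

\begin{theorem}
\label{thm:main}
For every DFA~$M$, the equivalent minimal DFA and its distance forest can be built deterministically in time $\O(\abs M\log n)$ and space $\O(\abs M)$. Consequently, the same bounds hold for $k$-minimisation, for hyper-minimisation, and for computing the sizes of the $k$-minimal DFAs for all~$k$.
\end{theorem}

\section{Finite languages}
\label{sec:finite}

Let $M$ be minimal and $L(M)$ finite. Then every transition decreases the height. By \eqref{eq:rows} and~\eqref{eq:strings},
\begin{equation}
\label{eq:max}
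d(p,q)=1+\max_i d(\sigma_i(p),\sigma_i(q))\qquad\text{for }p\ne q\enspace.
\end{equation}
As in~\cite{GJM}, we treat the states by increasing height. The distances on the right are then known, and the task is to form maxima of known ultrametrics. Here we allow different points to have distance~$0$.

\begin{definition}
A \emph{profile} of an ultrametric is an ordering $x_1,\dotsc,x_s$ of its points with a \emph{gap} of value~$\gamma_i$ between $x_i$ and~$x_{i+1}$, such that the distance of $x_i$ and~$x_j$ is $\max(\gamma_i,\dotsc,\gamma_{j-1})$ for all $i<j$.
\end{definition}

To combine two profiles, we describe each point by the gaps at which it lies on the smaller side. These correspond to the light edges of a heavy-path decomposition~\cite{HT}, so they form a string of logarithmic length. We sort these strings without writing them down, by an adaptation of the range reduction of \textsc{Kirkpatrick} and \textsc{Reisch}~\cite{KR}.

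\begin{lemma}
\label{lem:product}
Given profiles of two ultrametrics $d_1$ and~$d_2$ on the same $s\le n+1$ points, with values in $\{0,\dotsc,n\}$, a profile of $\max(d_1,d_2)$ can be computed in time $\O(s\log\log n)$ and work space~$\O(n)$.
\end{lemma}

\begin{theorem}
\label{thm:finite}
If $L(M)$ is finite, then all the tasks of Theorem~\ref{thm:main} can be performed deterministically in time $\O(\abs M\log\log n)$ and space $\O(\abs M)$.
\end{theorem}

\section{Minimal DFAs over large alphabets}
\label{sec:large}

If $M$ is minimal and its rows are long, then most transitions need not follow the unions of classes. We apply the construction of Section~\ref{sec:partial} only to a random $1/\log n$ fraction of the letters. With high probability, two rows that agree on this sample differ in only $\O(\log^2n)$ letters. Within each group of such rows it therefore suffices to track the differences from one of them, which takes polylogarithmic time per state.

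\begin{theorem}
\label{thm:large}
If $M$ is minimal, then all the tasks of Theorem~\ref{thm:main} can be performed in expected time $\O(\abs M+n\log^4n)$ and space $\O(\abs M)$. The result is always correct.
\end{theorem}

\appendix

\section{Proofs and further details for Section~\ref{sec:general}}

\subsection{From distance forests to $k$-minimal DFAs}

\begin{proof}[of Theorem~\ref{thm:forest}]
Order~$Q_\bot$ by non-increasing in-level, with $\bot$~first. For $q\in Q$ let $t(q)\ge1$ be the least distance from~$q$ to an earlier state, and let $\pi(q)$ attain it if it is finite. To compute them in linear time, label every node of the forest by the earliest leaf below it. Then $t(q)$ and~$\pi(q)$ are the level and the label of the lowest ancestor of~$q$ with a different label, and $t(q)=\infty$ if there is none.

Let $r(q)=\max(0,k-\inl(q))$ and $r'(q)=\max(0,r(q)-1)$. Then $r$ is non-decreasing along the order, and $r(\delta(q,a))\le r'(q)$. Let $P=\{q\in Q\mid t(q)>r(q)\}$. Set $g(q)=q$ for $q\in P\cup\{\bot\}$ and $g(q)=g(\pi(q))$ otherwise. By induction along the order,
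\begin{equation}
\label{eq:rep}
d(q,g(q))\le r(q)\qquad\text{and}\qquad r(g(q))\le r(q)\enspace.
\end{equation}
If $g(q_0)=\bot$, then all words of~$L(M)$ are shorter than~$k$, and one state without transitions is optimal. Otherwise let $M_k$ have the states~$P$, the starting state~$g(q_0)$ and the accepting states $F\cap P$. It has an $a$-transition from $p\in P$ if and only if $h(\delta(p,a))>r'(p)$. Its target is $g(\delta(p,a))$, which is not~$\bot$ by~\eqref{eq:rep}.

We claim that $M$ and~$M_k$, started in $p\in P$, agree on every word~$w$ with $\abs w\ge r(p)$. This is clear for the empty word. Let $w=aw'$ and $q=\delta(p,a)$, so $\abs{w'}\ge r'(p)\ge r(q)$. If the transition is absent from~$M_k$, then $h(q)\le\abs{w'}$ and both DFAs reject. Otherwise \eqref{eq:rep} shows that $L(q)$ and~$L(g(q))$ agree on~$w'$, and that induction applies to $g(q)$ and~$w'$. The claim and~\eqref{eq:rep} for~$q_0$ show that $M_k$ is $k$-similar to~$M$.

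Let $M'$ be any DFA that is $k$-similar to~$M$. For $p\in P$ choose a word~$w_p$ of length at least $k-r(p)$ that leads to~$p$. For $\abs w\ge r(p)$, the DFA~$M'$ accepts $w_pw$ if and only if $w\in L(p)$. As $h(p)\ge t(p)>r(p)$, some such word is accepted, so $w_p$ leads to a state~$p'$ of~$M'$. If $q\in P$ precedes~$p$ and $q'=p'$, then $d(q,p)\le r(p)<t(p)$, which is impossible. If $p$ has an $a$-transition in~$M_k$, then $L(p)$ contains a word of length at least~$r(p)$ that starts with~$a$, so $p'$ has an $a$-transition too. Hence $M'$ has at least as many states and transitions as~$M_k$.

Finally, $p\in P$ if and only if $k<t(p)+\inl(p)$. A defined transition of such a state is kept if and only if $k<h(\delta(p,a))+\inl(p)+1$. All finite thresholds are at most~$2n$, so counting them gives the sizes for all~$k$. The sizes are constant for $k\ge2n$, and thus $M_{2n}$ is hyper-minimal. \qed
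\end{proof}

\subsection{Merging vertices}

\begin{proof}[of Lemma~\ref{lem:tables}]
Let $S=4^\lambda W_j\ge W_j\log^2N$. By~(B), an operation on a set of at most $2S$~keys takes time~$\O(\lambda^j)$. Each entry lies either in the \emph{main part} of its table or in a \emph{staging area} shared by all tables of the tier.

\emph{Main parts.} The range of keys is divided into $t$~intervals. The keys in one interval form a \emph{bucket} of size at most~$2S$, stored by~(B), and every entry points to its bucket. The left endpoints of the intervals are kept in a sorted list and in a structure~(C). We maintain
\begin{equation}
\label{eq:buckets}
t\le1+2\omega(v)/S\enspace.
\end{equation}
A deletion touches only one bucket and leaves the intervals unchanged. A single search uses~(C) and then one bucket. A sorted list is distributed to the buckets by a simultaneous scan in time $\O(t+\abs X)$. This gives (ii)--(iv) for the main parts.

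To insert a \emph{sorted} list~$Y$, we distribute it in the same way. A bucket that would grow to $b>2S$ keys is listed in order, merged with its new keys, and cut into $\lceil b/S\rceil$ buckets of at most $S$~keys. The other new keys are inserted individually. Next, a pass from left to right joins adjacent buckets that together have at most $S$~keys. Finally, (C) is rebuilt. Now any two adjacent buckets have more than $S$~keys together, and the table has at most $\omega(v)$~keys, so \eqref{eq:buckets} holds. It stays true until the next insertion because weights never decrease.

Consider the sum of $\max(0,b-S)$ over all bucket sizes~$b$. It grows by at most one per new key, does not grow in joins or deletions, and falls by $b-S>b/2$ in a cut. So, amortised per new key, the cuts take time~$\O(\lambda^j)$ and create $\O(1/S)$ buckets. Each bucket created by a cut can therefore be given credit~$\O(S\lambda^j)$. This pays for one join and for its share $\O(\log^2N)$ of the current rebuilding. There are no more joins than such buckets. Thus the insertion has the amortised cost
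\begin{equation}
\label{eq:bulk}
\O(\lambda^j\abs Y+t\log^2N)\enspace,
\end{equation}
where $t$ is the number of buckets before it.

\emph{The staging area.} Its purpose is to sort short lists together. Let $\beta=\lceil\sqrt N\rceil$. A staged entry is identified by its vertex and key, that is, by four digits in base~$\beta$. Fewer than~$\beta$ such entries fit into a trie of depth four whose nodes are arrays of length~$\beta$, taken from an initialised pool of $\O(N)$ words. Insertions, deletions and searches take constant time, and every search in a table also consults this trie.

To add a list~$X$, count the entries added since the last flush, including~$X$ and including those deleted in the meantime. If there are fewer than~$\beta$, put~$X$ into the trie. Otherwise \emph{flush}: radix sort~$X$ and the staged entries by vertex and key, reset the used cells of the trie, and insert each resulting sorted list into its main part. Sorting and resetting take constant time per counted entry.

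A table $T_j(v)$ that receives entries in a flush has had an addition since its previous sorted insertion, and $t$ has not changed since then. We charge the second term of~\eqref{eq:bulk} to that addition. By~\eqref{eq:buckets} it is $\O(\log^2N+\omega(v)/W_j)$, with the weight at the time of the addition. This proves~(i).

A main part is created, with $t=1$, on its first use, and discarded when its vertex disappears. It occupies $\O(\omega(v)+t\log N)=\O(\omega(v))$ words because $\omega(v)\ge\log^2N$. With the usual compaction of freed memory, the total space is~$\O(N)$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:merge}]
Initially we insert the edges into~$H$, which reveals the parallel ones, and put all entries into buffers. This takes time $\O(N\lambda^2)$. Every vertex also keeps a doubly linked list of its edges.

The algorithm establishes (I1)--(I3) for the edges that it moves, with (I2) coming from line~\ref{ln:own}. All other edges keep their endpoints, and their entries move only from buffers to tables. So the invariants are preserved. Now consider an edge~$vz$ of type~$c$ during a merge of type~$j$, where $z$ is a neighbour of~$u$.
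\begin{itemize}
\item If $c<j$, then it is found in line~\ref{ln:lower} by~(I2).
\item If $c\ge j$ and $j\le1$, then it is in~$T_j(v)$ after line~\ref{ln:empty} by~(I1).
\item If $c=j=2$, then it is in~$H$ by~(I3).
\end{itemize}
Only existing edges have entries, and the edges of~$u$ are not parallel to each other. Hence the reports are correct and complete.

An entry of tier~$i$ enters a table at most once and is deleted at most once, at a cost of~$\O(\lambda^i)$. We charge this to the merge that created the entry, whose type is at least~$i$, or to the initialisation. Deletions from~$H$ are charged in the same way. A merge of type $j\le1$ adds two lists to a table. Their overhead is $\O(\omega(v)/W_j+\log^2N)=\O(\omega(u))$ by the definition of types, and the same holds for the overhead in Lemma~\ref{lem:tables}(iv). Apart from sorting, a merge of type~$j$ thus has the amortised cost $\O(\lambda^j\omega(u))$.

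We distribute the cost of a merge over the $\omega(u)$ units of weight of~$u$. The weight of the vertex holding such a unit is multiplied by $1+R\ge2$, and it never exceeds~$N$. A unit receives three kinds of charges.
\begin{itemize}
\item If $\omega(u)\ge\log^2N$, then $\lambda^j=\O(\log(1+R))$. These charges telescope to $\O(\log N)$.
\item The case $\omega(u)<\log^2N$ occurs $\O(\lambda)$ times and contributes $\O(\lambda^3)=\O(\log N)$.
\item In a merge of type~$0$ we pad the list to $\omega(u)$ keys and sort it by~(D). With $L=\lceil\log N\rceil$ and $i=\lfloor\log\omega(u)\rfloor$, this costs $\O(1+\log(L/i))$ per unit. Each~$i$ occurs at most once, and $\sum_{i=1}^L\log(L/i)=\log(L^L/L!)\le L\log e$.
\end{itemize}
There are at most $2N$~units, so the total time is $\O(N\log N)$. Every edge has at most four entries, so the space is~$\O(N)$. \qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:closure}]
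Take a left and a right copy of every node. A node $x=f(y,z)$ becomes an edge between the left copy of~$y$ and the right copy of~$z$. We maintain the classes by relabelling the smaller class in each union, and we keep a queue of equations. An equation within one class is discarded. Otherwise we unite the two classes, merge their left vertices, and merge their right vertices. Every reported pair of edges is queued as an equation between their nodes.

All these unions are forced. When the queue is empty, two defined nodes with equivalent arguments are linked by reported pairs to the same surviving edge, so they are equivalent. There are at most $N$~reports, and Theorem~\ref{thm:merge} gives the bounds. \qed
\end{proof}

\subsection{Distance forests for partial transition functions}

\begin{proof}[of Lemma~\ref{lem:rows}]
We give the nodes values of four disjoint kinds. A letter is its own value, and the value of a state is its $D_\ell$-class. The value of~$c^q_i$ is the part of $\row_\ell(q)$ that comes from the first $i$~transitions. The value of~$b^q_i$ is the value of~$c^q_{i-1}$ paired with~$a_i$. The two sides of each equation have the same value, and the value of a defined node is determined by the values of its arguments. So congruent nodes have the same value.

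Conversely, let $c^p_i$ and~$c^q_j$ have the same value. We show $c^p_i\approx c^q_j$ by induction on $i+j$. If $i>0$ and the $i$-th target of~$p$ has height at most~$\ell$, then we use the equation $c^p_i=c^p_{i-1}$ and induction. The same applies to~$j$. If neither applies, then either $i=j=0$, which is covered by the equations, or both are positive. In the latter case the two transitions have the same letter and $D_\ell$-equivalent targets, and $c^p_{i-1}\approx c^q_{j-1}$ by induction. Hence $b^p_i\approx b^q_j$ and $c^p_i\approx c^q_j$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:dense}]
The strings~$\sigma(q)$ are formed by radix sort. In phase~$\ell$, two characters \emph{agree} if their distance is at most~$\ell$. This is an equivalence that grows with~$\ell$, and given~$D_\ell$ it can be tested in constant time. Let $A(p,q)$ be the length of the longest prefix on which the unpadded strings $\sigma(p)$ and~$\sigma(q)$ agree. By~\eqref{eq:strings}, two rows are equal if and only if they have the same length and this length is at most~$A(p,q)$. The row lengths are maintained by pointers that only move backwards. It thus suffices to compute the matrix~$A$ in every phase.

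Fix an order of~$Q_\bot$. Every state~$q$ except the first keeps an earlier \emph{partner}~$p_q$ and a number $g_q\le A(p_q,q)$, initially~$0$. In each phase we treat the states in order, so $A$ is already known for the states before~$q$. We increase~$g_q$ while the next characters of $\sigma(q)$ and~$\sigma(p_q)$ exist and agree. Then we scan the earlier states for a state~$x$ with $A(x,p_q)\ge g_q$ whose string agrees with~$\sigma(q)$ at position $g_q+1$. If there is one, it becomes the partner and we repeat. At the end, no earlier string agrees with~$\sigma(q)$ on a prefix longer than~$g_q$. Hence $A(x,q)=\min(g_q,A(x,p_q))$ for all earlier~$x$.

The numbers~$g_q$ never decrease, so all increments take time~$\O(m)$. An abandoned partner cannot be chosen again in the same phase. Therefore there are $\O(n)$ scans, each taking time~$\O(n)$, for each of the $\O(n^2)$ pairs of a state and a phase. \qed
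\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
We minimise~$M$ in time $\O(m\log n)$ and linear space~\cite{VL}. If then $m>n^4$, we use Lemma~\ref{lem:dense}. Otherwise we apply Corollary~\ref{cor:closure} to the $\O(m)$ nodes of Section~\ref{sec:partial}. Every class that contains a node~$\last(q)$ records one such~$q$. When two classes with records are united, we output the pair of their records.

Phase~$0$ supplies the equations $c^q_0=c^\bot_0$. Phase $\ell>0$ supplies the pairs that were output in phase $\ell-1$, and the equations for the transitions whose targets have height~$\ell$. By induction, Lemma~\ref{lem:rows} and~\eqref{eq:rows}, the pairs output in phase~$\ell$ are the unions that turn $D_\ell$ into~$D_{\ell+1}$. We stop after a phase without output. There are $\O(m)$ equations in total, so the time is $\O(m\log m)=\O(m\log n)$. Theorem~\ref{thm:forest} gives the consequences. \qed
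\end{proof}

\section{Proofs and further details for Section~\ref{sec:finite}}

\begin{proof}[of Lemma~\ref{lem:product}]
We use the tools with $N=\Theta(n)$. Sort the gaps of both profiles together by~(D), breaking ties arbitrarily, and identify each gap with its rank. For points $x\ne y$, let $\topgap(x,y)$ be the highest gap that lies between them in either profile. Its value is $\max(d_1(x,y),d_2(x,y))$, and (E) finds it in constant time.

\emph{The order.} The two \emph{sides} of a gap~$g$ are the intervals of its profile that reach from~$g$ to the nearest higher gap, or to the end, on the left and on the right. Let $I_g$ be a side with the fewest points. All~$I_g$ are found in linear time. For $c\in\{1,2\}$, let $S_c(x)$ be the set of gaps~$g$ of profile~$c$ with $x\in I_g$, and let $S(x)=S_1(x)\cup S_2(x)$. If $g<g'$ belong to the same profile, then $I_{g'}$ contains both sides of~$g$ or is disjoint from both. This has three consequences.
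\begin{enumerate}
\item[(a)] $\abs{S_c(x)}\le\log s$, since the sizes~$\abs{I_g}$ at least double along~$S_c(x)$.
\item[(b)] If $g\in S_c(x)$, then the elements of~$S_c(x)$ above~$g$ depend only on~$g$.
\item[(c)] The highest gap that lies in exactly one of $S(x)$ and~$S(y)$ is $\topgap(x,y)$. Indeed, in each profile $x$ and~$y$ lie on opposite sides of the highest gap between them.
\end{enumerate}
Order the points by the numbers $\sum_{g\in S(x)}2^g$, which are distinct by~(c). We have $x<y$ if and only if $y\in I_{\topgap(x,y)}$, so comparisons take constant time. Moreover, $\topgap(x,y)$ is the highest bit in which the two numbers differ. So $x<y<z$ implies $\topgap(x,z)=\max(\topgap(x,y),\topgap(y,z))$, and this order yields the required profile.

\emph{Sorting.} The \emph{string} of~$x$ lists~$S(x)$ in decreasing order. Our order is the lexicographic order of these strings. We maintain a partition of the points into groups, and two powers of two, $b_1$ and~$b_2$. The strings of a group share a designated prefix. Of this prefix we store only the numbers $i_1$ and~$i_2$ of gaps from the two profiles. The invariant is that, for $c\in\{1,2\}$, the longest common prefix of any two strings of the group has fewer than $i_c+b_c$ gaps from profile~$c$. By~(a) we can start with one group, the empty prefix, and the least $b_1=b_2>\log s$.

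A round halves $b_1\ge2$ as follows; rounds for~$b_2$ are symmetric. The \emph{head} of a point in a group~$G$ is the shortest prefix of its string with $i_1+b_1/2$ gaps from profile~$1$. The points of~$G$ with the same head form a part, and a point without a head forms a part of its own. Each part is an interval in the order of~$G$. The least point of each part stays in~$G$. The rest of the part, if non-empty, becomes a new group whose prefix is the head. The common prefix of two points that stay contains no head, and in a new group $i_1$ has grown by~$b_1/2$ while $i_2$ has not decreased. So the invariant holds with $b_1/2$ in place of~$b_1$.

A round takes time~$\O(s)$. By~(b), the head of~$x$ is determined by its last gap~$g$ and by the lowest gap~$g'$ of~$S_2(x)$ above~$g$, if there is one. We sweep over profile~$1$, keeping $S_1(x)$ for the current point in a set~(B). Each gap is inserted and deleted once, and all operations take constant time by~(a). A select query gives~$g$. A similar sweep over profile~$2$ gives~$g'$ and the new value of~$i_2$ by successor and rank queries. Radix sorting the triples (group, $g$,~$g'$) gives the parts, and their least points are found by comparisons.

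After $\O(\log\log n)$ rounds we have $b_1=b_2=1$. Then the strings of a group are ordered by the gap that follows the prefix, with a string that ends there coming first. Two more sweeps and one radix sort order all groups. We undo the rounds in reverse, inserting each sorted new group directly after the least point of its part. At most $s$~groups are ever created, so the space is linear. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:finite}]
We remove the useless states and minimise~$M$ in linear time~\cite{Rev}. By Lemma~\ref{lem:dense} we may assume $m\le n^4$, so (D) sorts in time $\O(\log\log n)$ per key.

Let $Q_t$ be the set of states of height~$t$. Distances within~$Q_t$ are at most~$t$, and the distance from~$Q_t$ to every lower state is~$t$. Concatenating profiles of $Q_0=\{\bot\},Q_1,Q_2,\dotsc$, with a gap of value~$t$ in front of~$Q_t$, therefore gives a profile of~$Q_\bot$. The Cartesian tree of its gaps is built in linear time~\cite{BF} and yields a distance forest.

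The set~$Q_1$ has one element. Let $t\ge2$, and suppose that the lower profiles are known and preprocessed by~(E). Then the distance of two lower states is available in constant time. A profile for any list of $s$~lower states, possibly with repetitions, is obtained in time $\O(s\log\log n)$ by sorting them by their positions. The same holds for a list of $s\le n+1$ characters with lower targets. Indeed, the distance of $(a,x)$ and~$(b,y)$ is the maximum of~$d(x,y)$ and of a second ultrametric, which is~$0$ if $(h(x),a)=(h(y),b)$ and $\max(h(x),h(y))$ otherwise. Sorting by $(h(x),a)$ gives a profile of the latter, and Lemma~\ref{lem:product} combines the two.

Let $X_i$ consist of~$\bot$ and the states of~$Q_t$ with at least $i$~transitions, and let $d_i(p,q)=\max_{j\ge i}d(\sigma_j(p),\sigma_j(q))$. We compute profiles of~$d_i$ on~$X_i$ for decreasing~$i$, starting from the least~$i$ with $X_i=\{\bot\}$. The states of $X_i\setminus X_{i+1}$ have $d_{i+1}$-distance~$0$ from~$\bot$, so we insert them next to~$\bot$ with gaps of value~$0$. Then Lemma~\ref{lem:product} combines this profile with that of the characters~$\sigma_i(q)$ for $q\in X_i$. The step takes time $\O(\abs{X_i}\log\log n)$.

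We have $X_1=Q_t\cup\{\bot\}$. By~\eqref{eq:max}, restricting the last profile to~$Q_t$ and adding one to every gap gives a profile of~$Q_t$. The sizes~$\abs{X_i}$ sum to a constant times the number of transitions that leave~$Q_t$. So the total time is $\O(m\log\log n)$. \qed
\end{proof}

\section{Proofs and further details for Section~\ref{sec:large}}

\begin{proof}[of Theorem~\ref{thm:large}]
By Theorem~\ref{thm:main} and Lemma~\ref{lem:dense} we may assume $n\log^3n\le m\le n^4$. The algorithm below may \emph{abort}, in which case we run the one of Theorem~\ref{thm:main}.

\emph{Names.} We name the $D_\ell$-classes by numbers in $\{0,\dotsc,n\}$ and write $\nu_\ell(q)$ for the name of~$[q]_\ell$. The class of~$\bot$ is always named~$0$. Every other class inherits the name of its largest $D_{\ell-1}$-subclass, with ties going to the least name. So the names depend only on~$M$, and each state is renamed $\O(\log n)$ times.

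\emph{Random choices.} Sample every letter independently with probability $\rho=1/\lceil\log n\rceil$. Let $C_\ell$ relate the states whose rows of phase~$\ell$ agree on the sampled letters. Then $C_\ell\subseteq C_{\ell+1}$ and $D_{\ell+1}\subseteq C_\ell$. Also choose independent uniform numbers $r_a\in\{1,\dotsc,n^5\}$ for $a\in\Sigma$, and form the usual linear fingerprints
\[ \varphi_\ell(q)=\sum_{a\in\Sigma}r_a\,\nu_\ell(\delta(q,a))\enspace, \]
which have $\O(\log n)$ bits. Let $\Delta_\ell(p,q)$ be the set of letters on which the rows of $p$ and~$q$ differ, and let $K=5\lceil\log n\rceil^2$. The choices are \emph{good} if, for all $p$, $q$ and $\ell\le n$,
\begin{itemize}
\item $p\mathrel{C_\ell}q$ implies $\abs{\Delta_\ell(p,q)}\le K$, and
\item $\varphi_\ell(p)=\varphi_\ell(q)$ implies $\Delta_\ell(p,q)=\emptyset$.
\end{itemize}
For a fixed triple, the first condition fails with probability at most $(1-\rho)^K\le n^{-5}$. The second fails with probability at most~$n^{-5}$, as we see by fixing all~$r_a$ except one with $a\in\Delta_\ell(p,q)$. So the choices are good with probability $1-\O(n^{-2})$.

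\emph{Data.} We build the congruence closure of Section~\ref{sec:partial} for the sampled transitions only, but we supply it with the true relations~$D_\ell$ and the true heights. By the proof of Lemma~\ref{lem:rows}, it outputs in phase~$\ell$ the unions that produce~$C_\ell$. Its expected run-time is $\O((n+\rho m)\log n)=\O(m+n\log n)$.

Every state keeps the list of its transitions, sorted by letter, from which a transition is removed when its target joins the class of~$\bot$. Every $C_\ell$-class has a \emph{leader}. A state~$q$ with leader~$z$ stores a sorted list of at most~$K$ triples $(a,x,y)$ with $x\mathrel{D_\ell}\delta(q,a)$ and $y\mathrel{D_\ell}\delta(z,a)$. The letters of the triples are distinct and include~$\Delta_\ell(q,z)$. These properties persist when $\ell$ grows. The state also stores its \emph{offset}
\[ \varphi_\ell(q)-\varphi_\ell(z)=\sum_{(a,x,y)}r_a\bigl(\nu_\ell(x)-\nu_\ell(y)\bigr)\enspace. \]
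Every triple is linked from $x$ and from~$y$. One state of each $D_\ell$-class is \emph{active}, and the active states are kept in a hash table~\cite{PR} under the key (leader, offset). Initially every state is active, is its own leader, and is marked for insertion.

\emph{Phase~$\ell$} has three steps.
\begin{enumerate}
\item Update the names and the transition lists. For every renamed state, correct the offsets through the triples linked from it.
\item Process the unions that produce~$C_\ell$. In a union, let $z$ lead the smaller class and $z'$ the larger one. Compute the triples for $\Delta_\ell(z,z')$ by scanning both transition lists, and abort as soon as there are more than~$K$. For every~$q$ in the smaller class, merge its triples with these. Since $\Delta_\ell(q,z')\subseteq\Delta_\ell(q,z)\cup\Delta_\ell(z,z')$, this yields in time~$\O(K)$ the triples for exactly $\Delta_\ell(q,z')$ and the new offset. Abort if more than~$K$ triples remain. Make $z'$ the leader.
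\item Remove from the hash table all active states whose data were touched. Then insert them, and any marked states, one by one. If the key of~$q$ is held by a state~$p$, compare the two rows directly. If they differ, abort. Otherwise output $(p,q)$ and deactivate~$q$.
\end{enumerate}
Equal rows have equal keys, and after step~3 the active states have distinct keys. Every output pair has been verified. By~\eqref{eq:rows}, the output pairs are therefore the unions that turn $D_\ell$ into~$D_{\ell+1}$, whatever the random choices were.

\emph{Cost.} In step~2 each move of the scan passes a transition of~$z$ or finds a difference, and $z$ is never a leader again. So the scans take time $\O(m+nK)$ in total. Each direct comparison in step~3 is paid by the transitions of~$q$, which is then deactivated unless we abort. This gives~$\O(m)$. A state changes its leader $\O(\log n)$ times, so $\O(nK\log n)$ triples are created. Each takes part in $\O(\log n)$ renamings. All updates, including the resulting hash table operations, thus take expected time $\O(nK\log^2n)=\O(n\log^4n)$. The space is $\O(m+nK)=\O(m)$.

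Good choices never lead to an abort. Hence the deterministic algorithm adds only $\O(n^{-2}\,m\log n)$ to the expected time. \qed
\end{proof}

\end{document}
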